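\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bfseries\itshape #1:}\enspace}{\medbreak\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\newcommand{\Hq}{\operatorname{Hess}_{\mathbf H}}
\newcommand{\Sq}{{\cal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{$L^2$-cohomology of complete hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The predictions of S-duality for hyperk\"ahler moduli spaces all begin with the assertion that $L^2$ harmonic forms occur only in the middle dimension. Hitchin \cite{H}, using ideas of Gromov \cite{G} and Jost and Zuo \cite{JZ}, proved this when one of the K\"ahler forms has a primitive of linear growth. That hypothesis fails whenever the three K\"ahler classes are linearly independent. Later calculations \cite{HHM,KR,DR} rest instead on a precise model for the metric at infinity. Here we ask whether the holonomy alone is responsible. Compact factors must be excluded, so we take $M$ to be complete, non-compact and irreducible, of dimension $4k$. We assume nothing about its symmetries, curvature or topology.

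Our first result (Theorem \ref{main}) is that a non-zero $L^2$ harmonic $(p,q)$-form with $q<k$ can exist only if $q\ge 3$ and balls of radius $r$ have volume $O(r^{4q-4})$. Consequently {\it Hitchin's theorem holds for every such manifold of dimension at most $12$}, and in any dimension if the volume growth is not $O(r^{4k-8})$. Our second result (Theorem \ref{buse}) has no restriction on dimension or volume. If the Busemann function of $M$ is proper, then every $L^2$ harmonic form $\eta$ whose density $|\eta|^2$ has a finite first moment lies in the middle dimension. We do not obtain the unconditional statement for $k\ge 4$, and we do not count the middle-dimensional forms.

Both proofs use the fact that curvature drops out of the heat equation for quaternionic Hermitian tensors. In the first, a harmonic form produces a divergence-free tensor of this kind, and we follow it under the heat flow. In the second, we enlarge the metric by the quaternionic Hessian of a function, and show that harmonic forms then move inwards. The use of heat flow is modelled on the work of Ni and Tam \cite{NT} on K\"ahler manifolds of non-negative bisectional curvature.

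\section{Heat flow}

Throughout, $(M,g,I,J,K)$ is a complete, connected, non-compact hyperk\"ahler manifold of dimension $4k$. It is {\it irreducible}, meaning that no proper non-zero parallel subbundle of $TM$ is preserved by $I,J,K$. This holds if the holonomy group is $Sp(k)$. We write $\rho$ for the distance from a point $x_0$ and $B_r$ for the ball $\{\rho<r\}$. On any tensor bundle $\Delta=-\nabla^*\nabla$. Repeated indices are summed over an orthonormal frame $e_a$.

Since $M$ is Ricci-flat, the following standard facts are available (see \cite{LY,Li}).
\begin{itemize}
\item The volume of $M$ is infinite, and $\Vol B_r\le Cr^{4k}$.
\item There are functions $0\le\chi_r\le1$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla\chi_r|^2+|\Delta\chi_r|\le C/r^2$ \cite{CC}.
\item The scalar heat kernel $H_t(x,y)$ has mass $1$ and satisfies two-sided Gaussian bounds. In particular $H_t(x_0,\cdot)\le C/\Vol B_{\sqrt t}$. Gaussian upper bounds also hold for $\sqrt t\,|\nabla H_t|$ and $t|\partial_tH_t|$, and $\int|\nabla H_t|^2/H_t\le 2k/t$.
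\item The variance of a function $u$ for the probability measure $H_t(x_0,\cdot)$ is at most $2t\int|\nabla u|^2H_t$ \cite{BGL}.
\item The averages of a bounded subharmonic function over $B_r$ tend to its supremum \cite{Li2}.
\end{itemize}
For a tensor $A$ we put $A_t=e^{t\Delta}A$. Its value at $x$ is the average of the parallel translates of $A$ along Brownian paths from $x$ \cite{Hsu}. Hence
\begin{equation}
\Phi(A_t)\le e^{t\Delta}\Phi(A)
\label{jensen}
\end{equation}
for any convex, positively homogeneous function $\Phi$ invariant under holonomy.

\vskip .25cm
Let $\Sq$ be the bundle of symmetric $2$-tensors invariant under $I,J,K$. Regarded as an endomorphism, $A\in\Sq$ has eigenvalues $\lambda_1(A)\ge\dots\ge\lambda_k(A)$, each belonging to a quaternionic line. Thus $\tr A=4\sum\lambda_i(A)$. The {\it quaternionic Hessian} $\Hq u$ is the orthogonal projection of $\nabla^2u$ to $\Sq$. Functions with $\Hq u\ge0$ are the quaternionic plurisubharmonic functions of \cite{AV}.

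The curvature satisfies $R(\zeta X,\zeta Y)=R(X,Y)$ for each unit quaternion $\zeta$. By the Bianchi identity
$$R(X,Y,Y,X)+R(JX,Y,Y,JX)=R(X,JX,JY,Y),$$
and the right hand side changes sign when $X$ is replaced by $IX$. Therefore
\begin{equation}
\sum_{\zeta=1,I,J,K}R(\zeta X,Y,Y,\zeta X)=0,\qquad\mbox{that is,}\quad R_{acbd}A_{cd}=0\ \mbox{ for }A\in\Sq.
\label{curv}
\end{equation}

\begin{prp}\label{heat}
Let $A$ be a smooth integrable section of $\Sq$, and let $t>0$.

(i) If $\dv A=0$ then $\dv A_t=0$.

(ii) If $A\ge0$ is not identically zero then $A_t$ is everywhere positive definite.

(iii) Let $u$ be locally Lipschitz, with $\int_{B_r}(|u|+|\nabla u|)$ of polynomial growth. If the distribution $\Hq u$ is non-negative and non-zero, then $\Hq(e^{t\Delta}u)$ is everywhere positive definite.
\end{prp}

\begin{proof}
On a Ricci-flat manifold the divergence intertwines the Lichnerowicz Laplacian with the Laplacian on $1$-forms. By (\ref{curv}) this reads $\dv\Delta=\Delta\dv$ on $\Sq$. Let $\delta\alpha$ be the projection to $\Sq$ of $\nabla\alpha$, for a $1$-form $\alpha$. Taking adjoints gives $\delta\Delta=\Delta\delta$. Solutions of the heat equation in $L^2$ are unique, so $\dv$ and $\delta$ commute with $e^{t\Delta}$ on smooth compactly supported data.

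(i) If $\alpha$ has compact support then $\alpha_t$ and $\delta\alpha_t=e^{t\Delta}\delta\alpha$ are bounded. So
$$\int\la A_t,\delta\alpha\ra=\int\la A,\delta\alpha_t\ra=\lim_{r\to\infty}\int\la A,\delta(\chi_r\alpha_t)\ra=0 .$$

(ii) Clearly $A_t\ge0$. Suppose that $A_t(X,X)=0$ with $X\neq0$. Then $A$ annihilates the parallel translate of $X$ along almost every Brownian path, and hence, by the support theorem, along every smooth path. These translates and their images under $I,J,K$ span $TM$ by irreducibility. So $A=0$.

(iii) Let $A\ge0$ be smooth with compact support. Then $A_t$, $\dv A_t$ and $\dv\dv A_t$ have Gaussian decay, and
$$\int\la\Hq(e^{t\Delta}u),A\ra=\int u\dv\dv A_t=-\int\la\nabla u,\dv A_t\ra=\lim_{r\to\infty}\int\chi_r\la\Hq u,A_t\ra .$$
It follows that $\Hq(e^{t\Delta}u)\ge e^{t\Delta}(\chi_r\Hq u)$ for every $r$. Now apply (ii) to the smooth section $e^{t\Delta/2}(\chi_r\Hq u)$, with $r$ large.
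\end{proof}

\section{Volume growth}

Let $W$ be a Hermitian vector bundle with a unitary connection whose curvature is invariant under $I,J,K$. Any tensor bundle will do. Fix the complex structure $I$, and consider $(0,q)$-forms with values in $W$. Let $\eps(X)$ be exterior multiplication by $\sqrt2\,(X^\flat)^{0,1}$ and let $\iota(X)$ be its adjoint. Then $\eps(IX)=i\eps(X)$, and $c=\eps-\iota$ is Clifford multiplication. Each unit quaternion $\zeta$ gives a formally self-adjoint operator
$$D_\zeta=c(\zeta e_a)\nabla_a,\qquad D_\zeta^2=\nabla^*\nabla+\tfrac12c(\zeta e_a)c(\zeta e_b)R(e_a,e_b).$$
The invariance of the curvature shows that $D_\zeta^2$ is independent of $\zeta$. We have $D_1=\sqrt2(\bar\partial+\bar\partial^*)$, so for $W=\Lambda^{p,0}$ this common square is the Hodge Laplacian on $(p,q)$-forms.

A $(0,q)$-form $\alpha$ defines two sections of $\Sq$ by
\begin{equation}
N(X,X)=|\iota(X)\alpha|^2+|\iota(JX)\alpha|^2,\qquad T=|\alpha|^2g-N .
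\label{NT}
\end{equation}
They satisfy
$$N\ge0,\qquad\sum\lambda_i(N)=q|\alpha|^2,\qquad\sum\lambda_i(T)=(k-q)|\alpha|^2 .$$
The following conservation law is the quaternionic counterpart of the identity of Donnelly and Fefferman \cite{DF}.

\begin{prp}\label{cons}
If $D_1^2\alpha=0$ and $\int_{B_r}|\alpha|^2=o(r^2)$, then $D_\zeta\alpha=0$ for all $\zeta$, and $\dv T=0$.
\end{prp}

\begin{proof}
Integration by parts gives $\int\chi_r^2|D_\zeta\alpha|^2\le4\int|\nabla\chi_r|^2|\alpha|^2$, which tends to zero. Put $\beta_\zeta(X,Y)=\la c(\zeta X)\alpha,c(\zeta Y)\alpha\ra$. By the Clifford relations
$$(\nabla_a\beta_\zeta)(e_a,Y)=\la D_\zeta\alpha,c(\zeta Y)\alpha\ra+\la\alpha,c(\zeta Y)D_\zeta\alpha\ra+2\la\alpha,\nabla_Y\alpha\ra=2\la\alpha,\nabla_Y\alpha\ra .$$
So $\gamma=\beta_1-\beta_J$ is divergence-free. It is skew and $I$-invariant, and hence $\gamma(X,IY)$ is symmetric. Since
$$\beta_1(X,IX)=-i\left(|X|^2|\alpha|^2-2|\iota(X)\alpha|^2\right)$$
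and $\beta_J(X,IX)=-\beta_1(JX,IJX)$, we find that $\gamma(X,IY)=-2iT(X,Y)$.
\end{proof}

Now let $\alpha$ be harmonic with $\int|\alpha|^2=1$ and $q<k$. The functions $\lambda_1+\dots+\lambda_i$ are convex. By (\ref{jensen}) their integrals, evaluated on $T_t$, decrease with $t$. So the limits
$$\ell_i=\lim_{t\to\infty}\int\lambda_i(T_t)$$
exist, and $\sum\ell_i=k-q$. Let $m$ be the number of positive $\ell_i$.

If $q=0$ then $m=k$. If $q>0$ then $N_t$ is positive definite by Proposition \ref{heat}, and so
$$\ell_1\le\int\lambda_1(T_t)=1-\int\lambda_k(N_t)<1 .$$
The positive $\ell_i$ add up to at least $k-q$, and therefore
\begin{equation}
m\ge k-q+1\qquad\mbox{if }q>0.
\label{rank}
\end{equation}
The next theorem says that these $m$ quaternionic directions contribute nothing to the growth of $M$.

\begin{thm}\label{vol}
For $r\ge1$ we have $\Vol B_r\le Cr^{4(k-m)}$. In particular $m<k$.
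\end{thm}

\begin{proof}
Write $H=H_t(x_0,\cdot)=e^{-\phi}$, and set
$$h=H+e^{t\Delta}|\alpha|^2,\qquad Z=T_t/h,\qquad w=H/h .$$
Then $\int h=2$, and $Z$ and $w$ are bounded. Since $h$, $H$ and $T_t$ solve the heat equation,
$$(\partial_t-\Delta)(h|Z|^2)=-2h|\nabla Z|^2,\qquad(\partial_t-\Delta)(hw\log w)=-h|\nabla w|^2/w .$$
Multiplying by $\chi_r$ and integrating, we see that both right hand sides are integrable over $M\times[1,\infty)$. By Propositions \ref{heat} and \ref{cons}, $\dv(hZ)=0$. This means that $Z\nabla\phi=\dv Z-Z\nabla w/w$. Hence
\begin{equation}
F(t)=\int\left(|\nabla Z|^2+|Z\nabla\phi|^2\right)H\qquad\mbox{satisfies}\quad\int_1^\infty F(t)\,dt<\infty .
\label{F}
\end{equation}

The gradient bound on the heat kernel gives $\|H_t(x,\cdot)-H\|_{L^1}\le C\rho(x)/\sqrt t$, so $\|h-2H\|_{L^1}\to0$. The mean of $\lambda_m(Z)$ for the measure $H$ therefore tends to $\ell_m/2$. Its variance is at most $CtF(t)$. So for large $t$ the set $\{\lambda_m(Z)<\ell_m/4\}$ has $H$-measure at most $CtF(t)$.

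Choose a smooth function $\theta:{\mathbf R}\to[0,1]$ which vanishes below $\ell_m/8$ and equals $1$ above $\ell_m/4$, and put $A=\theta(Z)\in\Sq$. Off the exceptional set, $A$ is the identity on a subspace of real dimension at least $4m$. Thus
\begin{equation}
|\nabla A|\le C|\nabla Z|,\quad|A\nabla\phi|\le C|Z\nabla\phi|,\quad\int|g-A^2|^2H\le4(k-m)+CtF(t).
\label{A}
\end{equation}

We compare this with the entropy $E(t)=\int\phi H$, following Ni \cite{Ni}. The identities
$$(\partial_t-\Delta)(H\phi)=H|\nabla\phi|^2,\qquad(\partial_t-\Delta)(H|\nabla\phi|^2)=-2H|\nabla^2\phi|^2,$$
integrated against $\chi_r$, show that $E'$ is locally absolutely continuous. For almost all $t$ they give
$$E'=\int|\nabla\phi|^2H=\int(\Delta\phi)H,\qquad E''=-2\int|\nabla^2\phi|^2H .$$

Consider the vector field $V_a=A_{ac}\nabla_bA_{bc}-A_{bc}\nabla_bA_{ac}$. The second derivatives in $\dv V$ combine to give $A_{ac}[\nabla_a,\nabla_b]A_{bc}$, which vanishes by (\ref{curv}) and Ricci-flatness. So
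$$\dv V=|\dv A|^2-\nabla_aA_{bc}\nabla_bA_{ac}.$$
(When $A$ is a projection this is a case of Walczak's formula \cite{W}.) Since $\dv(A^2)+V=2A\dv A$, we obtain
$$\dv\left(H(A^2\nabla\phi-V)\right)=H\left(\la A^2,\nabla^2\phi\ra-|\dv A-A\nabla\phi|^2+\nabla_aA_{bc}\nabla_bA_{ac}\right).$$
For almost all $t$ this vector field and its divergence are both integrable, so the divergence has integral zero. By (\ref{A}), $\int\la A^2,\nabla^2\phi\ra H\le CF(t)$. Consequently, for almost all large $t$,
\begin{align*}
E'&\le CF+\int\la g-A^2,\nabla^2\phi\ra H\\
&\le CF+\frac1{4t}\int|g-A^2|^2H+t\int|\nabla^2\phi|^2H\ \le\ C'F+\frac{k-m}t-\frac t2E'' .
\end{align*}
In other words $(E+tE')'\le2(k-m)/t+2C'F$. As $E'\ge0$, it follows from (\ref{F}) that $E(t)\le2(k-m)\log t+C$. On the other hand, the upper bound for $H$ gives $E(t)\ge\log\Vol B_{\sqrt t}-C$. This proves the estimate. Since $M$ has infinite volume, $m<k$.
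\end{proof}

With (\ref{rank}), this already excludes $q=0$ and $q=1$. (For $(p,0)$-forms the vanishing is due to Dodziuk \cite{Dod}.) When $q=2$ it gives volume growth $O(r^4)$. That is exactly the range of the following Liouville theorem. As in Siu's argument for harmonic maps \cite{Siu}, the point is that harmonic implies pluriharmonic.

\begin{thm}\label{liou}
Suppose that $k\ge2$ and $\Vol B_r=O(r^4)$. Then every bounded section $Q$ of $\Sq$ with $\Delta Q=0$ is a constant multiple of $g$.
\end{thm}

\begin{proof}
The function $u=|Q|^2$ is bounded and $\Delta u=2|\nabla Q|^2$. So
$$2\int\chi_r|\nabla Q|^2=\int(u-\sup u)\Delta\chi_r=o(r^{-2}\Vol B_{2r})=o(r^2).$$
Take $W=\Sq\otimes{\mathbf C}$ and $\alpha=D_1Q=\eps(e_a)\nabla_aQ$, a form of degree $q=1$. The curvature of $W$ is primitive and of type $(1,1)$, so $D_1\alpha=-\Delta Q=0$. By Proposition \ref{cons}, $D_J\alpha=0$ and the tensor $T$ of $\alpha$ is divergence-free.

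The part of $D_J\alpha$ of degree two is $\eps(Je_a)\eps(e_b)\nabla^2_{a,b}Q$. For a unit vector $X$, its component along $\eps(X)\eps(JX)$ is
$$-\nabla^2Q(X-iIX,X+iIX)-\nabla^2Q(JX-iKX,JX+iKX).$$
Taking real parts, $\sum_{\zeta}\nabla^2Q(\zeta X,\zeta X)=0$, where $\zeta$ runs through $1,I,J,K$. Hence
$$\Hq u\,(X,X)=\frac12\sum_\zeta|\nabla_{\zeta X}Q|^2\ge0 .$$

Suppose that $Q$ is not parallel. By Proposition \ref{heat} the bounded positive function $v=e^{\Delta}u$ has $\Hq v>0$. Because $q=1$, the eigenvalues of $N$ add up to $|\alpha|^2$, and so $T\ge0$. Then
\begin{align*}
\int\chi_r^2v\la T,\Hq v\ra&=-\int\chi_r^2T(\nabla v,\nabla v)-2\int\chi_rv\,T(\nabla\chi_r,\nabla v)\\
&\le\int v^2T(\nabla\chi_r,\nabla\chi_r),
\end{align*}
and the last integral tends to zero. So $T=0$. But $\tr T=4(k-1)|\alpha|^2$ and $|\alpha|=|\nabla Q|$, which is a contradiction. Thus $Q$ is parallel, and by irreducibility it has only one eigenvalue.
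\end{proof}

\begin{thm}\label{main}
Let $M$ be a complete, non-compact, irreducible hyperk\"ahler manifold of dimension $4k$. Suppose that it carries a non-zero $L^2$ harmonic $(p,q)$-form with $q<k$, or more generally such a $(0,q)$-form with values in $W$. Then
$$q\ge3\qquad\mbox{and}\qquad\Vol B_r=O(r^{4q-4}).$$
\end{thm}

\begin{proof}
By (\ref{rank}) and Theorem \ref{vol}, it remains only to exclude $q=2$. In that case $k\ge3$ and $\Vol B_r=O(r^4)$. Let $T$ be the tensor of the given form, normalized as before. For each $t$ choose a measurable field $\Pi^t$ of orthogonal projections onto quaternionic lines, with $\la T_t,\Pi^t\ra=4\lambda_1(T_t)$. Put $Q^t=e^{t\Delta}\Pi^t$. Then
$$0\le Q^t\le g,\qquad\tr Q^t=4,\qquad\int\la T,Q^t\ra=\int\la T_t,\Pi^t\ra\to4\ell_1 .$$

We claim that $|\Delta Q^t|\le C/t$. The bounded solution $U=e^{s\Delta}\Pi^t$ satisfies
$$(\partial_s-\Delta)|U|^2=-2|\nabla U|^2,\qquad\frac d{ds}\int\chi^2|\nabla U|^2\le-\int\chi^2|\partial_sU|^2+4\int|\nabla\chi|^2|\nabla U|^2$$
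for any cut-off function $\chi$. Use these in turn on parabolic cylinders of radius comparable to $\sqrt t$, ending at time $t$. They bound the mean of $|\nabla U|^2$ by $C/t$, and then that of $|\partial_sU|^2$ by $C/t^2$. As $|\partial_sU|^2$ is a subsolution of the heat equation, the claim follows from the parabolic mean value inequality \cite{Li}.

A weak-$*$ limit $Q$ of a sequence $Q^t$, $t\to\infty$, is therefore bounded and harmonic. It has trace $4$, and $\int\la T,Q\ra=4\ell_1$. By Theorem \ref{liou}, $Q=g/k$, and so $\ell_1=(k-2)/k$. The largest of the $\ell_i$ is thus their mean, and they are all positive. This contradicts $m<k$.
\end{proof}

\begin{thm}\label{twelve}
Let $M$ be a complete, non-compact, irreducible hyperk\"ahler manifold of dimension $4k$. Suppose that $k\le3$, or that $\Vol B_r$ is not $O(r^{4k-8})$. Then all $L^2$ harmonic forms on $M$ have type $(k,k)$, and are primitive, in each of its complex structures.
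\end{thm}

\begin{proof}
Any of the complex structures may be taken as $I$. The $(p,q)$-components of an $L^2$ harmonic form are again $L^2$ and harmonic. Conjugation and the Hodge star carry each type other than $(k,k)$ to one with $q<k$, where Theorem \ref{main} gives vanishing. Contraction with the K\"ahler form takes a harmonic $(k,k)$-form to a harmonic $(k-1,k-1)$-form, which must be zero.
\end{proof}

\section{Plurisubharmonic functions}

We now turn to arbitrary dimension and volume growth. Suppose that $f\ge0$ is a smooth proper function with
\begin{equation}
|\nabla f|\le C,\qquad0<\Hq f\le Cg .
\label{f}
\end{equation}
No positive lower bound on $\Hq f$ is assumed. Proposition \ref{cons} gives $\int\la T,\Hq f\ra=0$, but this is no contradiction, since $T$ can be indefinite for $q\ge2$. We shall instead follow a harmonic form through the family of metrics
$$g_s=g+sP,\qquad P=4\Hq f,\qquad s\ge0 .$$

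\subsection{Hodge theory}

On $W$-valued $(0,*)$-forms define
$$d_1=\eps(e_a)\nabla_a,\qquad d_2=\eps(Je_a)\nabla_a,\qquad L_A=\tfrac14\eps(Ae_a)\eps(Je_a)\quad(A\in\Sq).$$
Here $\eps$ and $\nabla$ always refer to $g$. Since $D_\zeta^2$ preserves degree, $d_1$ and $d_2$ anticommute and have square zero. If $X_1,\dots,X_k$ are unit vectors spanning orthogonal quaternionic eigenlines of $A$, then $L_A=\sum\lambda_i(A)\eps(X_i)\eps(JX_i)$. The operator $L_P$ is exterior multiplication by $d_1d_2f$. So $L=L_{g_s}$ commutes with $d_1$ and $d_2$.

Let $|\alpha|_s^2$ be the squared norm defined by $g_s$, multiplied by $\prod\lambda_i(g_s)$. We integrate it against the volume form of $g$, and take adjoints in the resulting inner product. Let $\Lambda$ be the adjoint of $L$. The metrics $g_s$ are of HKT type, and the following identities are those of Verbitsky \cite{V}. We give the proof in the form required.

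\begin{prp}\label{kahler}
For each $s$, $[\Lambda,L]=k-q$ on forms of degree $q$, and
$$[L,d_1^*]=d_2,\qquad[L,d_2^*]=-d_1,\qquad\frac d{ds}|\alpha|_s^2=\la[\Lambda,L_P]\alpha,\alpha\ra_s .$$
\end{prp}

\begin{proof}
At a point, diagonalize $g_s$, and let $n_i\in\{0,1,2\}$ be the degree of a monomial in the variables of the $i$th quaternionic line. The operator $G=\prod\lambda_i(g_s)^{(n_i-1)/2}$ is an isometry from $|\cdot|_0$ to $|\cdot|_s$, and it conjugates $L_g$ to $L$. This gives the formula for $[\Lambda,L]$. It also gives the last formula, since on monomials $[\Lambda,L_P]=\sum(1-n_i)\lambda_i(P)/\lambda_i(g_s)$.

For $s=0$ the two remaining identities follow from $[L_g,\iota(X)]=-\eps(JX)$. For general $s$ put $\sigma_s=e^Le^{-\Lambda}e^L=G\sigma_0G^{-1}$. As $\sigma_0$ replaces $n_i$ by $2-n_i$, we have $G\sigma_0G=\sigma_0$. So the pairing $\la\alpha,\sigma_s\beta\ra_s$ is independent of $s$.

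The operator $d_i$ commutes with $L$ and has degree one. It therefore generates a two-dimensional representation of $\mathfrak{sl}(2)$, and $\sigma_sd_i\sigma_s^{-1}=\pm[\Lambda,d_i]$ with a universal sign. The identities to be proved thus say that $d_1$ and $d_2$ are, with fixed signs, adjoint to each other for the pairing $\int\la\alpha,\sigma_s\beta\ra_s$. That statement does not involve $s$.
\end{proof}

As in K\"ahler geometry, it follows that $d_1$ anticommutes with $d_2^*$, and that the Laplacian $\Box=d_id_i^*+d_i^*d_i$ is the same for $i=1,2$ and commutes with $L$ and $\Lambda$. The symbols of $d_i+d_i^*$ are bounded and $M$ is complete. So these operators and their squares are essentially self-adjoint.

Let ${\cal H}$ be the $L^2$ kernel of $\Box$. On ${\cal H}^\perp$ the bounded operators $U_i=d_i\Box^{-1/2}$ anticommute, have square zero, and satisfy $U_iU_l^*+U_l^*U_i=\delta_{il}$. Put
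$${\cal V}={\cal H}^\perp\cap\ker U_1^*\cap\ker U_2^*,\qquad L_0=-U_1U_2,\qquad L_1=L-L_0 .$$
Then there is an orthogonal decomposition into isometric copies of ${\cal V}$:
\begin{equation}
{\cal H}^\perp={\cal V}\oplus U_1{\cal V}\oplus U_2{\cal V}\oplus L_0{\cal V}.
\label{dec}
\end{equation}
Now $L_0$ has the same commutators with $U_i$ and $U_i^*$ as $L$ has. So $L_1$ and its adjoint $\Lambda_1$ commute with all of them, and
\begin{equation}
[\Lambda_1,L_1]=k-1-q\quad\mbox{on the part of ${\cal V}$ of degree }q.
\label{sl2}
\end{equation}
The analogous Lefschetz structure on $\partial\bar\partial$-exact forms occurs in Arakelov theory \cite{Ku}.

\subsection{A monotonicity formula}

\begin{thm}\label{mono}
Let $f\ge0$ be a smooth proper function satisfying (\ref{f}). If $\alpha$ is an $L^2$ harmonic $(0,q)$-form with values in $W$, with $q<k$ and $\int f|\alpha|^2<\infty$, then $\alpha=0$.
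\end{thm}

\begin{proof}
Suppose that $\alpha\ne0$. The Lefschetz decomposition for $L_g$ is parallel and commutes with the Laplacian. So we may assume that $\alpha$ is primitive, which means that $L_g^{j+1}\alpha=0$ for $j=k-q\ge1$. Normalize so that $\int|\alpha|^2=1$.

The $L^2$ norms for different $s$ are equivalent and depend smoothly on $s$. So the class of $\alpha$ in $\ker d_1/\overline{\im d_1}$ has a $g_s$-harmonic representative $\psi=\psi_s$, which is a smooth function of $s$ with values in $L^2$. For a $d_1$-closed form $\beta\in L^2$ we have $L_P\beta=d_1(d_2f\wedge\beta)$, and $d_2f$ is bounded. Hence $L_P$ acts as zero on cohomology. The harmonic form $L^{j+1}\psi$ is therefore zero, and so $\Lambda\psi=0$.

Since $\psi$ is also $d_2$-closed, its derivative $\psi'$ lies in $\overline{\im d_1}\cap\ker d_2=L_0{\cal V}$. Let $\mu_s$ be the measure $|\psi|_s^2$. For a bounded function $v$, Proposition \ref{kahler} gives
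\begin{equation}
\frac d{ds}\int v\,d\mu_s=(L_P\psi,L(v\psi))+2\re(\psi',v\psi),
\label{var}
\end{equation}
where $(\ ,\ )$ is the $L^2$ inner product at $s$. For $v=1$ both terms vanish. So $\mu_s$ is a probability measure.

\vskip .25cm
For a compactly supported Lipschitz function $v$ put $z_v=\Box^{1/2}(v\psi)$. Then $\Lambda z_v=0$, and
$$\|z_v\|^2=\|(d_1+d_1^*)(v\psi)\|^2\le\int|\nabla v|^2d\mu_s .$$
The functions $f_R=\min(f,R)-R$ have compact support. The estimate shows that $z_{f_R}$ converges as $R\to\infty$, and we call the limit $z_f$. By continuity $U_2z_f=d_2f\wedge\psi$.

Let $z^0$ and $L_0z^1$ be the first and last components of $z_v$ in (\ref{dec}). The equation $\Lambda z_v=0$ gives $\Lambda_1z^0+z^1=0$ and $\Lambda_1z^1=0$. By (\ref{sl2}) we can therefore write
$$z^0=x_v+L_1y_v,\qquad z^1=-(j+1)y_v,\qquad\Lambda_1x_v=\Lambda_1y_v=0,$$
where $x_v,y_v\in{\cal V}$ have degrees $q$ and $q-2$. Moreover $L_1^jx_v=0$ and $\Lambda_1L_1y_v=(j+1)y_v$. With this notation
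\begin{equation}
L_P\psi=d_1U_2z_f=-\Box^{1/2}L_0(x_f+L_1y_f).
\label{LP}
\end{equation}
The decompositions commute with $\Box$, so $x_f$ and $y_f$ each lie in the domain of $\Box^{1/2}$.

Differentiating $L^{j+1}\psi=0$, and using $L=L_1$ on $L_0{\cal V}$, we get
$$L_1^{j+1}\psi'=-(j+1)L^jL_P\psi=(j+1)L_1^{j+1}\Box^{1/2}L_0y_f .$$
By (\ref{sl2}), $L_1^{j+1}$ is injective on the part of ${\cal V}$ of degree $q-2$. Hence
\begin{equation}
\psi'=(j+1)\Box^{1/2}L_0y_f .
\label{psi}
\end{equation}

Now substitute (\ref{LP}) and (\ref{psi}) in (\ref{var}), with $v$ of compact support. The last component of $Lz_v$ is $L_0(x_v-jL_1y_v)$. So the first term of (\ref{var}) is $-(x_f,x_v)+j(j+1)(y_f,y_v)$. The second is $-2(j+1)^2\re(y_f,y_v)$. Together they give
\begin{equation}
\frac d{ds}\int v\,d\mu_s=-\re(x_f,x_v)-(j+1)(j+2)\re(y_f,y_v).
\label{formula}
\end{equation}
Take $v=f_R$, integrate in $s$ and let $R\to\infty$. The right hand side is uniformly bounded and has a non-positive limit. Since $\mu_s$ has constant mass, we conclude that
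\begin{equation}
\int f\,d\mu_s\le\int f\,d\mu_0<\infty\qquad\mbox{for all }s\ge0 .
\label{tight}
\end{equation}

Finally, $L_P\psi$ is orthogonal to the harmonic form $L\psi$. Pointwise, $|L\psi|_s=\sqrt j\,|\psi|_s$ and $|L_g\psi|_s\le k|\psi|_s/\lambda_k(g_s)$. Therefore
$$j=\|L\psi\|^2=(L_g\psi,L\psi)\le k\sqrt j\int\frac{d\mu_s}{1+s\lambda_k(P)} .$$
As $s\to\infty$ the integrand tends uniformly to zero on each compact set $\{f\le R\}$. By (\ref{tight}) the complement has measure at most $C/R$, independently of $s$. So the right hand side tends to zero, which contradicts $j\ge1$.
\end{proof}

For $\psi=1$ on a compact manifold, (\ref{formula}) is the usual formula expressing the concavity of the Monge--Amp\`ere energy. The point here is that the sign survives when $\psi$ itself varies with the metric.

\subsection{The Busemann function}

A hyperk\"ahler manifold provides its own candidate for $f$. Define
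$$b(x)=\lim_{R\to\infty}\left(R-{\rm dist}(x,\partial B_R)\right).$$
We call $b$ {\it proper} if its sublevel sets are compact. This is so, for instance, if every distant point $x$ lies within $\rho(x)/3$ of a ray from $x_0$. Non-negative Ricci curvature alone does not guarantee it \cite{PW}.

\begin{thm}\label{buse}
Let $M$ be a complete, non-compact, irreducible hyperk\"ahler manifold of dimension $4k$ whose Busemann function is proper. Then every harmonic form $\eta$ with $\int(1+\rho)|\eta|^2<\infty$ has type $(k,k)$, and is primitive, in each complex structure.
\end{thm}

\begin{proof}
Take a shortest geodesic, of length $l$, from $\partial B_R$ to a point $x\in B_R$, and a parallel vector field $X$ along it. Apply the second variation formula to the four fields $(t/l)\zeta X$, for $\zeta=1,I,J,K$. By (\ref{curv}) the curvature terms add up to zero (compare \cite{KLZ}). So at $x$ the distance from $\partial B_R$ has a smooth upper barrier whose quaternionic Hessian is at most $g/l$. The distance is locally semiconcave, so the same bound holds in the sense of distributions. Letting $R\to\infty$ gives $\Hq b\ge0$.

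The function $b$ is non-constant and attains its minimum, so it is not harmonic. By Proposition \ref{heat}, $f=e^\Delta(b-\min b)$ has $\Hq f>0$. Since $b$ is Lipschitz, the heat kernel bounds show that $f-b$, $\nabla f$ and $\Delta f$ are bounded. Thus $f$ is proper, satisfies (\ref{f}), and is at most $C(1+\rho)$. We now argue as in Theorem \ref{twelve}, using Theorem \ref{mono} with $W=\Lambda^{p,0}$.
\end{proof}

\section{Applications}

\subsection{Intersection forms}

Let $c,c'$ be closed forms of compact support, with harmonic projections $\eta,\eta'$. Then $\int c\wedge c'=\int\eta\wedge\eta'$, as in \cite{SS}. A primitive $(k,k)$-form satisfies $*\eta=(-1)^k\eta$. So, under the hypotheses of Theorem \ref{twelve}, the map $H^i_c(M)\to H^i(M)$ vanishes for $i\ne2k$, and $(-1)^k$ times the intersection form is positive semi-definite. In particular the intersection form of every complete, non-compact, irreducible hyperk\"ahler $12$-manifold is negative semi-definite.

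For any $k\ge3$, Theorem \ref{main} shows that there are no non-zero $L^2$ harmonic forms of degree at most $5$. The map $H^i_c(M)\to H^i(M)$ then vanishes for $i\le5$, whatever the volume growth.

\subsection{Reducible manifolds and Dirac operators}

A complete simply connected hyperk\"ahler manifold is a product of irreducible factors and a flat space. Its $L^2$ harmonic forms are given by the K\"unneth formula, and a non-compact flat factor has none. So in dimension at most $12$, a non-zero $L^2$ harmonic form outside the middle dimension forces a compact factor. The product of a K3 surface with the Eguchi--Hanson space shows that such forms do then occur.

The proofs apply to any $W$ whose curvature is invariant under $I,J,K$. On the manifolds of Theorem \ref{twelve}, the $L^2$ kernel of the Dirac operator coupled to $W$ therefore lies in $\Lambda^{0,k}\otimes W$, since powers of $L_g$ identify the degrees above $k$ with those below. In particular it has a single chirality.

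\vskip .25cm
We expect the conclusion of Theorem \ref{twelve} to hold for all $k$. The first case left open is that of $(p,3)$-forms on a $16$-manifold whose volume growth is $O(r^8)$. By Theorem \ref{buse}, a counterexample would need either an infinite first moment or a Busemann function which is not proper.

\end{document}
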